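\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{pr}{Proposition}
\newcommand{\Qed}{\hfill$\Box$\medskip}
\newcommand{\Pf}{\noindent{\em Proof:} }
\newcommand{\fB}{\mathfrak B}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\hR}{\hat R}\newcommand{\hC}{\hat{\mathcal C}}
\title{Coloured blob algebras, the reflection equation\\ and the spectrum of Fuss--Catalan chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We extend the blob algebra solution of the reflection equation to Di Francesco's Fuss--Catalan $R$--matrix with any number of colours. An explicit gauge transformation exhibits an ordinary blob algebra inside the coloured one. We use it to prove that every eigenvalue of the open transfer matrix, in every finite dimensional representation, has Bethe ansatz form. We also find the ground state energy of the antiferromagnetic chain with free ends at every even length.
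\end{abstract}

\section{Introduction and review}

Doikou and Martin \cite{DM} showed that the blob algebra \cite{MS} gives a {\em meta--solution} of the reflection equation (RE) \cite{Ch,Sk}, that is, a solution in each of its representations. The bulk $R$--matrix there is of Temperley--Lieb (TL) type. Its open chains have since been studied extensively \cite{DM2,NP,CGJS}.

The TL algebra is the case $k=1$ of the $k$--colour Fuss--Catalan algebra \cite{BJ}. Di Francesco \cite{DF} solved the Yang--Baxter equation (YBE) in this algebra for all $k$ (see also \cite{PR}). Much less is known about the resulting models. Their ground state energy has been studied by the inversion relation method \cite{Ba}, and small sectors have been examined numerically \cite{BG}. Shigechi \cite{Sh} has solved RE for $k=2$, in a boundary algebra different from the one used here. To our knowledge there is no earlier solution of RE involving all $k$ colours for $k>2$, and no Bethe ansatz for any $k>1$.

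In this paper we supply both. In \S2 we define coloured blob algebras. In \S3 we show that they solve RE for every $k$, with two free boundary parameters (Proposition~\ref{pRE}). In \S4 we convert the whole coloured chain into a one--colour chain with an operator valued boundary (Proposition~\ref{pgauge}). In \S5 we deduce that {\em every} transfer matrix eigenvalue obeys a Baxter equation with polynomial $Q$ (Proposition~\ref{pTQ}). Finally we treat the Hamiltonian (Proposition~\ref{pground}). For $k=1$ our $K$--matrix is that of \cite{DM}, and our eigenvalues have the two--term form conjectured there. We claim novelty only for $k>1$.

\subsection{The blob algebra solution}

Fix complex numbers $p=q^2\neq0,\pm1$, $\theta\ne1$ and $\zeta$, and put
\begin{gather*}
r(x)=\frac{px-1}{p-x},\qquad \beta(x)=x^{-1}-\zeta+\theta x,\qquad
\rho(x)=\frac{\beta(1/x)}{\beta(x)},\\
\gamma=\frac{p}{(p+1)^2},\qquad \omega=\frac{p\theta-1}{(p+1)(\theta-1)} .
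\end{gather*}
The blob algebra $b_n$ is generated by idempotents $P_0,\dots,P_{n-1}$ with
\begin{equation}\label{blob}
P_iP_{i\pm1}P_i=\gamma P_i\ \ (i,i\pm1\ge1),\qquad P_1P_0P_1=\omega P_1,\qquad [P_i,P_j]=0\ \ (|i-j|>1).
\end{equation}
The result of \cite[\S3]{DM} is that
\[
\hR_i(x)=1+(r(x)-1)P_i,\qquad \hat K(x)=1+(\rho(x)-1)P_0
\]
solve the equations
\begin{align}
R_i(x)R_{i\pm1}(xy)R_i(y)&=R_{i\pm1}(y)R_i(xy)R_{i\pm1}(x),\label{YBE}\\
R_1(x/y)K(x)R_1(xy)K(y)&=K(y)R_1(xy)K(x)R_1(x/y).\label{RE}
\end{align}
In the notation of \cite{DM} we have $x=e^{-2\mu\lambda}$, $\theta=q^{-2m}$, $P_i=-U_i/[2]$ and $P_0=-e/[m]$. Our $\zeta$ reparameterises their constant of separation.

\subsection{Fuss--Catalan $R$--matrices}

Fix $k\ge1$. A {\em site} is a row of $k$ points, coloured $1,\dots,k$ if the site is odd and $k,\dots,1$ if it is even. The Fuss--Catalan algebra is spanned by the TL diagrams in which each line joins points of equal colour. A loop of colour $c$ has weight $\delta_c=\delta_{k+1-c}$. For $k=1$ we take $\delta_1^2=1/\gamma$, and for $k>1$ we take
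\[
\delta_1^2=\delta_k^2=p+1,\qquad \delta_c^2=p\quad(1<c<k).
\]
Thus $s_m=\delta_1^2\cdots\delta_m^2$ is given by $s_0=1$, $s_m=(p+1)p^{m-1}$ for $0<m<k$, and $s_k=p^{k-1}/\gamma$.

Let $E_i^{(m)}$ be the diagram with $m$ nested cups and caps between sites $i$ and $i+1$, divided by $\delta_1\cdots\delta_m$. Then $E_i^{(m)}E_i^{(l)}=E_i^{(\max(m,l))}$. Put $E_i=E_i^{(k)}$, $D_i=\sum_{m=1}^{k-1}E_i^{(m)}$, and
\begin{equation}\label{R}
R_i(x)=x^{D_i}\big(1+(r(x)-1)E_i\big)
=1+\sum_{m=1}^{k-1}x^{m-1}(x-1)E_i^{(m)}+\phi(x)E_i ,
\end{equation}
where $\phi(x)=x^{k-1}(r(x)-1)$. This is the solution of (\ref{YBE}) in \cite{DF} with all its signs positive. We reprove (\ref{YBE}) in \S3. Note that $R_i(x)R_i(1/x)=1$.

Let $j=i\pm1$. Straightening lines gives $E_i^{(k-m)}E_j=s_mE_j^{(m)}E_iE_j$, and in particular $E_jE_iE_j=E_j/s_k$. Comparing coefficients in (\ref{R}) we obtain the crossing relation
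\begin{equation}\label{cross}
R_i(x)E_j=\phi(x)R_j(p/x)E_iE_j .
\end{equation}
Since $r(1/p)=0$, it follows that
\begin{equation}\label{cross2}
R_j(x/p)R_i(x)E_j=\phi(x)E_iE_j,\qquad E_jR_i(p^2)E_j=0 .
\end{equation}
The same relations hold for $\hR_i$ and $P_i$, with $\hat\phi=r-1$ in place of $\phi$.

\section{Coloured blob algebras}

Fix $0\le a<k$. To the left of $n$ sites place $a$ auxiliary points, coloured $a,\dots,1$. The algebra $\fB_n$ is spanned by the coloured diagrams on these points, where a line of colour $a+1$ may carry an idempotent blob if it is exposed to the left wall. A blobbed loop has weight $\kappa\delta_{a+1}$, with
\[
\kappa=\omega\quad(a=0),\qquad \kappa=(p+1)\omega/p\quad(a>0).
\]
For $k=1$ this is $b_n$. For $m\le a$ define $E_0^{(m)}$ as before, with cups and caps between the auxiliary points and site 1. Let $E_0=E_0^{(a+1)}$ be $E_0^{(a)}$ with a blob on its first propagating line. Put
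\[
D_0=\sum_{m=1}^aE_0^{(m)},\qquad \nu_j=a+(k-1)j .
\]

Standard modules are defined as for $b_n$. The module $W_n(w)$ has a basis of half diagrams whose propagating lines spell the colour word $w$. If $w$ starts with $a+1$, it also records whether the first of these lines carries the blob or its complementary idempotent. A diagram acts as zero when it reduces the number of propagating lines. Filtering $\fB_n$ by this number shows that every simple module is a subquotient of a standard one. Also
\[
E_{n+1}\fB_{n+2}E_{n+1}=\fB_nE_{n+1},\qquad E_{n+1}W_{n+2}(w)\cong W_n(w).
\]

We will need the case $n=2$ in detail. Let $Y=W_2(a\cdots21)$, and let $u_0\in Y$ be the unblobbed half diagram with $k$ arcs joining the two sites. Put $\sigma_h=s_h$ for $h\le a$, and $\sigma_{a+1}=s_a/\kappa$. The vectors $u_h=\sigma_hE_0^{(h)}u_0$, $0\le h\le a+1$, form a basis of $Y$, and
\[
E_0^{(m)}u_h=\frac{\sigma_h}{\sigma_{\max(h,m)}}\,u_{\max(h,m)},\qquad
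E_1^{(k-m)}u_h=u_{\min(h,m)} .
\]
Consequently
\begin{equation}\label{Reig}
R_1(x)u_0=x^{k-1}r(x)u_0,\qquad R_1(x)(u_h-u_{h-1})=x^{k-h}(u_h-u_{h-1}).
\end{equation}
The other nonzero standard modules of $\fB_2$ are one dimensional. They are killed by $E_1$, and are distinguished by the values of $D_0,D_1,E_0$. For $\kappa\ne0,1$ the Gram matrix $(\sigma_{\min(h,h')})$ is nonsingular, so $Y$ is simple. Counting dimensions, $\fB_2$ is then the direct sum of the endomorphism algebras of its standard modules.

\section{The abstract coloured solution}

Put $g_1(x)=x^{D_0}$ and $P_0=E_0$. We look for idempotents $P_j$ and invertible Laurent polynomials $g_j(x)$, with $g_j(1)=1$, such that
\begin{equation}\label{loc}
g_{j+1}(x)g_j(y)R_j(y/x)=\hR_j(y/x)g_{j+1}(y)g_j(x).
\end{equation}
The residue of (\ref{loc}) at $y=px$ is
\begin{equation}\label{res}
p^{k-1}F_j(x)=P_j\,g_{j+1}(px)g_j(x),\qquad F_j(x):=g_{j+1}(x)g_j(px)E_j .
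\end{equation}
At $x=1$ and $x=1/p$ this reads
\begin{equation}\label{res2}
P_jg_{j+1}(p)=p^{k-1}g_j(p)E_j,\qquad g_{j+1}(1/p)^{-1}P_j=p^{k-1}E_jg_j(1/p)^{-1}.
\end{equation}

\begin{pr}\label{pbase}
Equation (\ref{loc}) with $j=1$ has a solution in $\fB_2$ such that $P_1P_0P_1=\omega P_1$, $[g_2(x),P_0]=0$ and $F_1(x)=x^{\nu_1}F_1(1)$.
\end{pr}
\Pf Assume first that $\kappa\neq0,1$. On the one dimensional modules take $P_1=0$ and $g_2(x)=x^{D_0+D_1}$. On $Y$ we add one colour at a time.

Let $Y_b=\langle u_0,\dots,u_b\rangle$ and $D^{(b)}=\sum_{m=1}^bE_0^{(m)}$. We claim that for $0\le b\le a$ equation (\ref{loc}) can be solved on $Y_b$, with $x^{D^{(b)}}$ in place of $g_1$, by some $g(x)$ and some $P$ of rank one with the following properties.
\begin{itemize}
\item $g(x)$ commutes with the rank one idempotent $E_0^{(b)}$, and $g(x)u_b=x^{k-1}u_b$.
\item ${\rm tr}(PE_0^{(b)})$ equals $1$ if $b=0$, and $p/(p+1)$ if $b>0$.
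\item $F_1(x)=x^{b+k-1}F_1(1)$.
\end{itemize}
For $b=0$ take $g(x)=x^{k-1}$ and $P=1$.

Given the claim for $b$, extend $g$ and $P$ to $Y_{b+1}$ by letting them act on $u_{b+1}-u_b$ as $x^{k-1}$ and $0$. On this vector $D^{(b)}=b$, so (\ref{loc}) still holds, by (\ref{Reig}). Put $E=E_0^{(b+1)}$. Now $g(x)$ is the scalar $x^{k-1}$ on $\langle u_b,u_{b+1}\rangle$, and it preserves $Y_b\cap\ker E_0^{(b)}\subset\ker E$. Hence it commutes with $E$. Moreover
\[
{\rm tr}(PE)=(\sigma_b/\sigma_{b+1})\,{\rm tr}(PE_0^{(b)}).
\]
If $b=a$ this trace is $\omega$, and the proposition follows.

If $b<a$ the trace is $1/(p+1)$. The rank one idempotents $E$ and $P$ then act irreducibly on a plane, and vanish on a complement. Let $E'$ be $1-E$ on the plane and zero on the complement. On the plane we may take $E={\rm diag}(1,0)$ and
\[
P=\frac1{p+1}\begin{pmatrix}1&q\\q&p\end{pmatrix},\qquad
\hR(z)=\frac1{p-z}\begin{pmatrix}p-1&q(z-1)\\q(z-1)&(p-1)z\end{pmatrix}.
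\]
Let $P'$ and $\hR'$ be obtained by exchanging the two diagonal entries, with $P'=0$ on the complement. The familiar change of gradation of the six--vertex matrix is
\[
x^{E'}y^{E}\hR(y/x)=\hR'(y/x)\,y^{E'}x^{E}.
\]
Since $D^{(b+1)}=D^{(b)}+E$, the pair $x^{E'}g(x)$, $P'$ solves (\ref{loc}) for $b+1$. The first two properties are immediate. By (\ref{res}) the image of $F_1(x)$ lies in the plane, where the new factor $x^{E'}(px)^E$ equals $xp^E$. This gives the third property.

Finally, (\ref{res2}) shows that $P_1$ is a multiple of $g_1(p)E_1g_1(1/p)^{-1}$. We have
\[
E_1\,p^{2D_0}E_1=\Big(1+\sum_{h=1}^a\frac{p^{2h}-p^{2h-2}}{s_h}\Big)E_1=p^aE_1 ,
\]
so the multiple is $p^{-a}$. Also $g_2(y)=\hR_1(1/y)g_1(y)R_1(y)$, by (\ref{loc}) at $x=1$. These formulae do not involve $\kappa$, so the result extends to $\kappa=0,1$ by continuity. \Qed

\begin{pr}\label{pRE}
For every $k$, every $0\le a<k$, and all $\theta\neq1$ and $\zeta$, the element
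\begin{equation}\label{K}
K(x)=x^{2D_0}\big(1+(\rho(x)-1)E_0\big)\in\fB_n
\end{equation}
solves (\ref{RE}) with the $R$--matrix (\ref{R}). It obeys $K(x)K(1/x)=1$.
\end{pr}
\Pf Put $G(x,y)=g_2(y)g_1(x)$. Proposition~\ref{pbase} gives
\[
G(y,x)R_1(y/x)=\hR_1(y/x)G(x,y),\qquad G(1/x,y)K(x)=\hat K(x)G(x,y).
\]
So each side of (\ref{RE}) is the corresponding side for $\hR_1,\hat K$, multiplied by $G(1/y,1/x)^{-1}$ on the left and by $G(y,x)$ on the right. The last assertion is clear. \Qed

For $a=k-1$ the solution involves $k$ distinct boundary idempotents. For $a=0$ the limit $\zeta\to\infty$ gives the free boundary $K=1$.

The same argument proves (\ref{YBE}). Take $a=k-1$ and $\kappa=\delta_k^{-2}$, and realise the blob by one more auxiliary string, as in \cite[\S4]{DM}. The auxiliary points now form a site $0$, and $\omega=\gamma$. In the three--site Fuss--Catalan algebra $P_0$ and $P_1$ have rank one on $Y$ and vanish on the other standard modules, so they obey the TL relations. The element $G$ intertwines $R_1$ with $\hR_1$, and $R_0(x)=x^{D_0}\hR_0(x)$ with $\hR_0(x)$. Thus (\ref{YBE}) follows from its TL version.

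\section{Realization of $b_n$ in the coloured algebra}

For $j\ge1$ define recursively
\begin{equation}\label{rec}
P_j=p^{-\nu_{j-1}}\,g_j(p)E_j\,g_j(1/p)^{-1},\qquad g_{j+1}(x)=\hR_j(1/x)\,g_j(x)\,R_j(x).
\end{equation}

\begin{pr}\label{pgauge}
The $P_j$ are idempotents satisfying the blob relations (\ref{blob}). The element $g_{j+1}(x)$ is a unit of $\fB_{j+1}[x,x^{-1}]$ and commutes with $P_0,\dots,P_{j-1}$. Equation (\ref{loc}) holds for all $j$, and $F_j(x)=x^{\nu_j}F_j(1)$.
\end{pr}
\Pf We use induction on $j$, including in the statement that
\begin{equation}\label{norm}
E_j\,g_j(1/p)^{-1}g_j(p)\,E_j=p^{\nu_{j-1}}E_j .
\end{equation}
The case $j=1$ was proved in \S3. Let $j\ge2$, and recall that $E_j$ and $R_j$ commute with $\fB_{j-1}$.

{\em The relations.} Put $u=g_j(p)$ and $u'=g_j(1/p)^{-1}$. By (\ref{res2}) and (\ref{norm}) for $j-1$ we have $u'P_{j-1}u=p^{2k-2+\nu_{j-2}}E_{j-1}$. Hence
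\[
E_ju'P_{j-1}uE_j=\gamma p^{\nu_{j-1}}E_j .
\]
On the other hand $\hR_{j-1}(p^2)=1-P_{j-1}/\gamma$. So (\ref{loc}) and (\ref{cross2}) give
\[
E_ju'(1-P_{j-1}/\gamma)uE_j=g_{j-1}(p)\,E_jR_{j-1}(p^2)E_j\,g_{j-1}(1/p)^{-1}=0 .
\]
This proves (\ref{norm}), $P_j^2=P_j$ and $P_jP_{j-1}P_j=\gamma P_j$. By (\ref{res2}) again,
\[
P_{j-1}P_jP_{j-1}=p^{2k-2-\nu_{j-1}}g_{j-1}(p)E_{j-1}E_jE_{j-1}g_{j-1}(1/p)^{-1}=\gamma P_{j-1}.
\]
Both $P_j$ and $g_{j+1}$ commute with $P_0,\dots,P_{j-2}$, because each factor in (\ref{rec}) does.

{\em Regularity.} The residues of $g_{j+1}(x)$ at $p$ and $1/p$ are proportional to $(1-P_j)uE_j$ and $P_jg_j(1/p)(1-E_j)p^{-D_j}$. Both vanish by (\ref{norm}). Let $*$ be the anti--involution turning diagrams upside down. From (\ref{rec}) we get inductively $P_j^*=P_j$ and $g_{j+1}(x)^*=g_{j+1}(1/x)^{-1}$. So the inverse of $g_{j+1}$ is also a Laurent polynomial.

{\em Commutation with $P_{j-1}$.} By (\ref{loc}) for $j-1$ and (\ref{cross2}),
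\begin{align*}
g_{j+1}(y)g_{j-1}(p)E_{j-1}
&=\hR_j(1/y)\hR_{j-1}(p/y)\,g_j(p)g_{j-1}(y)R_{j-1}(y/p)R_j(y)E_{j-1}\\
&=\phi(y)\,\hR_j(1/y)\hR_{j-1}(p/y)\,g_j(p)E_j\,g_{j-1}(y)E_{j-1}.
\end{align*}
Here $g_j(p)E_j\in P_j\fB_{j+1}$, and $\hR_j(1/y)\hR_{j-1}(p/y)P_j=\hat\phi(p/y)P_{j-1}P_j$. So left multiplication by $g_{j+1}(y)$ preserves $P_{j-1}\fB_{j+1}$. By finite dimensionality the same is true of its inverse. Applying $*$ gives $[g_{j+1}(y),P_{j-1}]=0$.

{\em Equation (\ref{loc}).} Use in turn (\ref{rec}), the YBE for $R$, equation (\ref{loc}) for $j-1$, and (\ref{rec}):
\begin{align*}
&\hR_{j-1}(y)\;g_j(y)R_j(y/x)g_j(x)^{-1}\;\hR_{j-1}(1/x)\\
&\qquad=R_j(1/x)\;g_{j-1}(y)R_{j-1}(y/x)g_{j-1}(x)^{-1}\;R_j(y)\\
&\qquad=g_{j+1}(x)^{-1}\,\hR_j(1/x)\hR_{j-1}(y/x)\hR_j(y)\,g_{j+1}(y).
\end{align*}
Now apply the YBE for $\hR$, and cancel the outer factors $\hR_{j-1}$, which commute with $g_{j+1}$.

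{\em Homogeneity.} Two applications of (\ref{loc}) give
\[
g_{j+1}(x)g_j(px)R_{j-1}(1/px)R_j(1/x)=\hR_{j-1}(1/px)\hR_j(1/x)g_j(x)g_{j-1}(px).
\]
Multiply on the right by $E_{j-1}$, and use (\ref{cross2}) and (\ref{res}). We obtain $F_j(x)E_{j-1}=x^{k-1}P_jF_{j-1}(x)$. Multiplying by $E_j$ completes the induction. \Qed

Attach rapidities $z_1,\dots,z_l$ to $l$ sites, and put $G(z)=g_l(z_l)\cdots g_1(z_1)$. Regard $R_j(z_{j+1}/z_j)$ as exchanging $z_j$ and $z_{j+1}$, and $K(z_1)$ as inverting $z_1$. By Proposition~\ref{pgauge}, $G$ converts any product of these moves into the same product of $\hR$'s and $\hat K$'s.

The free right boundary changes $z_l$ from $1/x$ to $x$ and acts as the identity. It is converted into $x^{\nu_l}Z(x)$, where
\[
Z(x)=x^{-\nu_l}g_l(x)g_l(1/x)^{-1}.
\]
This Laurent polynomial commutes with $b_{l-1}$ and satisfies
\[
Z(x)Z(1/x)=1,\qquad Z(1)=1,\qquad Z(-1)=(-1)^{\nu_l}.
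\]
It solves (\ref{RE}) with $\hR_{l-1}$, because the identity does so with $R_{l-1}$. It also has the crossing property
\begin{equation}\label{Zcross}
\hR_{l-1}(x^2/p)Z(x)P_{l-1}=r(x^2/p)Z(p/x)P_{l-1}.
\end{equation}
Indeed, (\ref{loc}) at the arguments $(p/x,x)$, multiplied by $E_{l-1}$, reads
\[
(x^2/p)^{k-1}r(x^2/p)(p/x)^{\nu_l}Z(p/x)F_{l-1}(x/p)=x^{\nu_l}\hR_{l-1}(x^2/p)Z(x)F_{l-1}(1/x).
\]
Now use the homogeneity of $F_{l-1}$, and (\ref{res}).

\section{The Bethe ansatz solution}

Let $n\ge2$, and let $\xi_1,\dots,\xi_n$ be nonzero inhomogeneities. Define $t(x)\in\fB_n$ by
\[
t(x)E_{n+1}=E_{n+1}R_n(x\xi_n)\cdots R_1(x\xi_1)\,K(x)\,R_1(x/\xi_1)\cdots R_n(x/\xi_n)E_{n+1}.
\]
This is Sklyanin's transfer matrix with $K^+=1$. By (\ref{YBE}), (\ref{RE}), unitarity and (\ref{cross}), the standard argument \cite{Sk,BPO} gives $[t(x),t(y)]=0$. Put
\[
X(x)=x+\frac px,\qquad v(x)=\frac{x^2-p^2}{x^2-p},\qquad
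\Pi(x)=\prod_{i=1}^n\frac{(p-x\xi_i)(p-x/\xi_i)}{x}.
\]
We normalise the transfer matrix to be a Laurent polynomial:
\[
T(x)=(p+1)\,x^{-\nu_n}\beta(x)\Pi(x)\,t(x).
\]

\begin{pr}\label{pTQ}
Let $\Lambda(x)$ be an eigenvalue of the commuting family $T(x)$ on any finite dimensional $\fB_n$--module. Then there are a sign $\epsilon$, an integer $N\equiv\nu_n\pmod 2$ with $|N|\le\nu_n$, and a nonzero polynomial $Q(x)$ in $X(x)$ of degree at most $n/2$, such that
\begin{equation}\label{TQ}
\Lambda(x)Q(x)=\alpha(x)Q(px)+\alpha(p/x)Q(x/p),\qquad
\alpha(x)=x^{-N}v(x)\beta(x^\epsilon)\Pi(x).
\end{equation}
For free ends the same holds with $\beta$ replaced by $1$.
\end{pr}

Write $Q(x)=\prod_j(X(x)-X_j)$ with $X_j=X(y_j)$. Wherever no factor vanishes, (\ref{TQ}) at $x=y_j$ gives the Bethe equations
\begin{equation}\label{BAE}
\Big(\frac{p}{y_j^2}\Big)^{N}\,
\frac{\beta(y_j^\epsilon)\,\Pi(y_j)}{\beta((p/y_j)^\epsilon)\,\Pi(p/y_j)}
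=\prod_{l\ne j}\frac{X(y_j/p)-X_l}{X(py_j)-X_l}.
\end{equation}
These are open XXZ equations with an extra monomial. The colours enter only through the integer $N$.

The proof occupies \S\S5.1--5.3. It is enough to treat the standard modules. Until the last step we take $p,\theta,\zeta$ and the $\xi_i$ to be generic.

\subsection{Passage to path space}

Put $W=W_{n+2}(w)$ and $x'=p/x$. Apply (\ref{cross}) and its image under $*$ to each $R$ in the definition of $t(x)$. This moves the cup and cap to the left end. The map $E_1\cdots E_{n+1}$ then identifies $t(x)$, acting on $E_{n+1}W\cong W_n(w)$, with
\[
\Big(\frac{x^2}{p}\Big)^{(k-1)n}\frac{\Pi(x')}{\Pi(x)}\;
E_1K(x)R_2(x'/\xi_1)\cdots R_{n+1}(x'/\xi_n)R_{n+1}(x'\xi_n)\cdots R_2(x'\xi_1)E_1
\]
acting on $E_1W$. The prefactor here is $s_k^{-n}\prod_i\phi(x\xi_i)\phi(x/\xi_i)$.

The product between the two factors $E_1$ takes the rapidities $(x,1/x',\xi)$ to $(1/x,x',\xi)$. Convert it by $G$, using (\ref{res}) at both ends. The right boundary contributes the scalar $x'^{\,\nu_{n+2}}$. By the homogeneity of $F_1$, the cup and cap contribute $p^{1-k}(x/x')^{\nu_1}$. Together with $(x^2/p)^{(k-1)n}$ these multiply to $x^{\nu_n}$. Thus an $x$--independent isomorphism $W_n(w)\cong P_1W$ gives
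\begin{equation}\label{That}
T(x)\cong(p+1)\beta(x)\,P_1\hat K(x)\,\cT(p/x)\,P_1,
\end{equation}
where
\[
\cT(x)=\Pi(x)\hR_2(x/\xi_1)\cdots\hR_{n+1}(x/\xi_n)\,Z(x)\,\hR_{n+1}(x\xi_n)\cdots\hR_2(x\xi_1).
\]

We use the following standard description of the generic blob algebra \cite{MS,dGN}. The algebra $b_l$ is semisimple. Its simple modules $V_m$ have bases of paths $0=h_0,h_1,\dots,h_l=m$ with steps $\pm1$. The idempotent $P_0$ projects on $h_1=1$. For $i\ge1$, $P_i$ vanishes unless $h_{i-1}=h_{i+1}=h$, and then it acts on $h_i=h\pm1$ by the matrix
\[
\begin{pmatrix}w_+&w_+\\w_-&w_-\end{pmatrix},\qquad
w_+=1-w_-=\frac{p\theta_h-1}{(p+1)(\theta_h-1)},\qquad\theta_h=\theta p^h .
\]
Write $W=\bigoplus_mV_m\otimes B_m$. Since $Z$ commutes with $b_{n+1}$, it acts by blocks on $B_{h+1}\oplus B_{h-1}$, where $h=h_{n+1}$. The blocks do not depend on the earlier heights.

The multiplicities have a gap: {\em $B_{m_0}=0$ for some $m_0\in\{-1,0,1,2\}$ of the parity of $n$.} To see this, note from (\ref{rec}) that $P_{l-1}W_l(w)\cong W_{l-2}(w)$ as $b_{l-2}$--modules. So the multiplicity of $V_m$ in $W_l(w)$ is the same for all $l\ge|m|$ of the right parity.
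\begin{itemize}
\item If $n$ is odd, then $\dim W_1(w)\le1$, so one of $B_{\pm1}$ vanishes.
\item If $n$ is even and $W_0(w)=0$, then $B_0=0$.
\item Otherwise $W_2(w)=Y$. This contains $V_0$, and $P_0$ has rank one on it, so $B_2=0$.
\end{itemize}

The parts $m<m_0$ and $m>m_0$ of $W$ are therefore invariant under $b_{n+2}$ and $Z$. We treat the first, which will give $\epsilon=1$. The second reduces to it on negating all heights. That operation replaces $P_0$ by $1-P_0$, $\theta$ by $1/\theta$ and $\zeta$ by $\zeta/\theta$. In (\ref{That}) it amounts to replacing $\beta(x)$ by $\beta(1/x)$, and so gives $\epsilon=-1$.

From now on set $B_m=0$ for $m\ge m_0$. Let $\cW_l(h)$ be the space of $l$--step paths starting at $h$, each path being tensored with the $B_m$ at its end. Put $\cW(h)=\cW_n(h)$, so that $\cW(h)=0$ for $h>n$.

The operators $\hR_i$ and $Z$ act on $\cW_{n+2}(h)$ for every $h\ge0$ of even parity. They obey (\ref{RE}) and (\ref{Zcross}) there. Indeed these relations depend only on the height $h_n$. On a nonzero vector $-n\le h_n\le m_0\le n$, and all such heights already occur in $W$.

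The operator $\cT(x)$ acts on the last $n+1$ steps. On $\cW_{n+1}(h)=\cW(h+1)\oplus\cW(h-1)$, for $h$ odd, write
\[
\cT(x)=\begin{pmatrix}\cD(x)&\cC(x)\\ \cB(x)&\cA(x)\end{pmatrix}.
\]
Thus $\cA$ and $\cD$ preserve each $\cW(h)$, while $\cC$ raises $h$ by 2.

\subsection{Exchange relations}

By the usual dressing argument \cite{Sk}, $\cT$ solves (\ref{RE}) with $\hR_1$. It also inherits (\ref{Zcross}):
\begin{equation}\label{Tcross}
\hR_1(x^2/p)\cT(x)P_1=r(x^2/p)\cT(p/x)P_1 .
\end{equation}
We check this one site at a time. Suppose that $\cT'$ obeys (\ref{Tcross}) with $\hR_2,P_2$. Then (\ref{cross}) and the YBE give
\begin{align*}
&\hR_1(x^2/p)\,\hR_2(x/\xi)\cT'(x)\hR_2(x\xi)\,P_1\\
&\quad=\hat\phi(x\xi)\,\hR_2(p/x\xi)\hR_1(x/\xi)\,\hR_2(x^2/p)\cT'(x)P_2P_1\\
&\quad=\gamma\,\hat\phi(x\xi)\hat\phi(x/\xi)\,r(x^2/p)\,\hR_2(p/x\xi)\cT'(p/x)\hR_2(p\xi/x)P_1 .
\end{align*}
The factor $\gamma\hat\phi(x\xi)\hat\phi(x/\xi)$ is the contribution of this site to $\Pi(p/x)/\Pi(x)$, as required.

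For a Laurent polynomial $f$ put
\[
\tau_f(x)=v(x)f(x)\cA(x)+v(p/x)f(p/x)\cA(p/x),\qquad \hC(x)=(x-p^2/x)\,\cC(x).
\]
The image of $P_1$ in $\cW_{n+2}(h)$ consists of the vectors $(w_+z,w_-z)$ with $z\in\cW(h)$. Since $r(x^2/p)=-v(p/x)/v(x)$, the components of (\ref{Tcross}) give
\begin{equation}\label{elim}
\hC(p/x)=\hC(x),\qquad (p+1)\big(w_+\cA(x)+w_-\cD(x)\big)=\tau_1(x).
\end{equation}
At $h=0$ we have $(p+1)w_+(\beta(x/p)-\beta(p/x))=v(x)(\beta(x)-\beta(p/x))$. So (\ref{That}) becomes
\begin{equation}\label{Ttau}
T(p/x)\cong\beta(p/x)\tau_1(x)+(p+1)w_+\big(\beta(x/p)-\beta(p/x)\big)\cA(x)=\tau_\beta(x)
\end{equation}
on $\cW(0)$. In particular $T(x)=T(p/x)$.

Next apply the RE for $\cT$ to the summand $\cW(h-2)$ of $\cW_{n+2}(h)$. The entries of $\hR_1(z)$ on the two copies of $\cW(h)$ include
\[
\hR_{++}=\frac{(p-1)(\theta_hz-1)}{(\theta_h-1)(p-z)},\qquad
\hR_{--}=\frac{(p-1)(\theta_h-z)}{(\theta_h-1)(p-z)},\qquad
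\hR_{+-}=\hat\phi(z)w_+ .
\]
The two extreme components say that
\begin{equation}\label{comm}
\cC(x)\cC(y)\quad\text{and}\quad \cA(x)\cA(y)+\hR_{--}(xy)\cB(x)\cC(y)
\quad\text{are symmetric in }x,y .
\end{equation}
The $+$ component is
\[
\cC(y)\cA(x)=\frac{\hat\phi(xy)}{\hat\phi(y/x)}\Big(\cA(x)\cC(y)-\hR_{++}(y/x)\cA(y)\cC(x)\Big)-\hR_{--}(xy)\cD(y)\cC(x).
\]
By (\ref{elim}),
\[
\cD(y)=\frac{p(\theta_h-1)(y^2-1)\cA(p/y)-(p-1)(\theta_hy^2-p)\cA(y)}{(\theta_h-p)(y^2-p)} .
\]
Put $Q_y(x)=X(x)-X(y)$ and $J(y)=(p-1)(X(y)^2-(p+1)^2)$. Substituting for $\cD$ gives
\begin{equation}\label{ex}
\hC(y)\cA(x)=\frac{Q_y(px)}{Q_y(x)}\cA(x)\hC(y)
+\frac{J(y)}{(\theta_h-p)(x-p^2/x)}\sum_{\eta=y,\,p/y}\frac{\theta_h\eta-px}{\eta-x}\,\frac{\cA(\eta)\hC(x)}{\eta-p/\eta}.
\end{equation}

We can now compute the off--shell action. Let $X_j=X(y_j)$, $Q=Q_{y_1}\cdots Q_{y_M}$ and $f(x)=\beta(x)Q(px)$. We claim that on $\cW(0)$
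\begin{equation}\label{off}
\hC(y_1)\cdots\hC(y_M)\,\tau_\beta(y_0)=\sum_{j=0}^M\tau_f(y_j)\prod_{l\ne j}\frac{\hC(y_l)}{X_j-X_l},
\end{equation}
where $l$ runs from $0$ to $M$. This is trivial for $M=0$. For the inductive step take $h=2M+2$, and put $\tilde f(x)=f(x)Q_y(px)$ and $\partial g=(g(x)-g(p/x))/(x-p/x)$. By (\ref{ex}) and (\ref{elim}),
\[
\hC(y)\tau_f(x)=\frac{\tau_{\tilde f}(x)\hC(y)}{Q_y(x)}
+\frac{J(y)}{\theta_h-p}\sum_{\eta=y,\,p/y}\frac{\cA(\eta)}{\eta-p/\eta}\;
\partial\Big[f(x)\frac{\theta_h\eta-px}{\eta-x}\Big]\,\hC(x).
\]
The bracket is $(\theta_h-p)\eta f(\eta)/(\eta-x)$ plus a Laurent polynomial in $x$. We have
\[
\partial\frac{\eta}{\eta-x}=\frac1{X(y)-X(x)},\qquad v(\eta)Q_y(p\eta)=\frac{J(y)}{\eta-p/\eta}.
\]
So the pole contributes $\tau_{\tilde f}(y)\hC(x)/(X(y)-X(x))$. The extreme terms of the Laurent polynomial are $\theta p^{M+1}(x^{M+1}+(p/x)^{M+1})$, which $\partial$ kills. Its contribution is therefore $\hC(x)$ times a polynomial in $X(x)$ of degree less than $M$.

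Multiply (\ref{off}) by $\hC(y)$ and insert this with $x=y_j$. The polynomial drops out, since its $M$th divided difference vanishes. Also
\[
\sum_j\frac1{(X(y)-X_j)\prod_{l\ne j}(X_j-X_l)}=\frac1{\prod_j(X(y)-X_j)} .
\]
The result is (\ref{off}) for $M+1$.

\subsection{Pseudo--vacua and the Baxter equation}

Let $\Omega\subset\cW(h)$ be the common kernel of the $\cC(x)$. By (\ref{ex}) and (\ref{comm}), the $\cA(x)$ preserve $\Omega$ and commute on it. We claim that their eigenvalues have the form $x^{-N}\Pi(x)$.

View $z\in\Omega$ as a vector of $\cW_{n+1}(h+1)$ whose first step is down. Then $\cT(x)z$ has no component with first step up. Up to a scalar, $\cT(x)=\hR(x/\xi_1)\cT'(x)\hR(x\xi_1)$, where $\hR$ acts on the first two steps and $\cT'$ does not alter the first. At $x=\xi_1$ the left factor is $1$, $\cT'(\xi_1)$ is invertible, and $\hR_{+-}(\xi_1^2)\ne0$. Hence the second step of $z$ is also down.

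Now $\hR(x\xi_1)$ fixes $z$. The vanishing of the same component for all $x$ says that $z$ is killed by the $\cC$ of the shorter chain. By induction every step of $z$ is down, and $\cA(x)z=\Pi(x)Z(x)z$. An eigenvalue of $Z(x)$ is a Laurent polynomial with a Laurent polynomial inverse, equal to $1$ at $x=1$. So it is $x^{-N}$. The value at $x=-1$ gives $N\equiv\nu_n\pmod2$.

We finish with a linear system of the kind used by Belliard and Slavnov \cite{BS}. Let $\psi\in\cW(0)$ be a common eigenvector with eigenvalue $\Lambda$. Choose $M$ maximal such that $\hC(y_1)\cdots\hC(y_M)\psi$ is not identically zero. Then $2M\le n$, and these vectors lie in $\Omega\subset\cW(2M)$.

Take a complete $\cA$--invariant flag in $\Omega$. Let $\Omega'$ be its smallest member containing all these vectors, and project $\Omega'$ to its one dimensional quotient in the flag. The vectors become a nonzero symmetric function $S(y_1,\dots,y_M)$. The operator $\cA(x)$ becomes $x^{-N}\Pi(x)$ for some $N$. Define
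\[
(\nabla Q)(x)=\alpha(x)Q(px)+\alpha(p/x)Q(x/p)-\Lambda(x)Q(x),\qquad
c_j=\frac{S(y_0,\dots,\widehat{y_j},\dots,y_M)}{\prod_{l\ne j}(X_j-X_l)} .
\]
Applied to $\psi$, equation (\ref{off}) says that
\[
\sum_{j=0}^Mc_j\,(\nabla Q)(y_j)=0
\]
for $Q=\prod_{l\ne0}Q_{y_l}$. By symmetry this holds for each $Q=\prod_{l\ne i}Q_{y_l}$, and hence for every polynomial in $X$ of degree at most $M$. The $c_j$ are not all zero, so $\det\big((\nabla X^i)(y_j)\big)_{0\le i,j\le M}$ vanishes identically. The functions $\nabla1,\dots,\nabla X^M$ are therefore linearly dependent over $\mathbb C$. This is (\ref{TQ}).

At $x=0$ the two terms on the right of (\ref{TQ}), divided by $Q$, have exact orders $\mp N-n-1$. The order of $\Lambda$ is at least $-\nu_n-n-1$. Hence $|N|\le\nu_n$.

Finally we remove the genericity assumption. The coefficients of $T(x)$ are commuting matrices depending continuously on the parameters. So each joint eigenvalue is a limit of joint eigenvalues at generic parameters. Pass to a subsequence on which $(N,\epsilon)$ is constant and $Q$ converges projectively. Then (\ref{TQ}) survives in the limit. The same argument applies to $T/(-\zeta)$ as $\zeta\to\infty$ with $a=0$. This covers free ends, since the Fuss--Catalan algebra is a subalgebra of $\fB_n$. \Qed

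\subsection{The one--colour spectrum}

In the sector with no propagating lines we also have a converse.

\begin{pr}
Let $a=0$ and let $n$ be even. For every $k$, the spectrum of $T(x)$ on $W_n(\emptyset)$ contains, with multiplicities, its spectrum for $k=1$ on the corresponding blob module.
\end{pr}
\Pf Take generic parameters. Here $W_2(\emptyset)=V_0$, so $\dim B_0=1$ and $B_{\pm2}=0$. Thus $Z$ preserves $V_0\otimes B_0$, and acts by $x^{-N}$ or $x^{-N'}$ according as the last step is down or up. By (\ref{Zcross}), $w_+x^{-N}+w_-x^{-N'}$ is invariant under $x\mapsto p/x$. For generic $\theta$ this forces $N=N'=0$. So $Z=1$ on this summand, and (\ref{That}) is the same operator as for $k=1$. Divisibility of characteristic polynomials persists at all parameters. \Qed

We have not determined, for a general standard module, which solutions of (\ref{TQ}) occur or with what multiplicity. Nor do we treat the solutions of \cite{DF} with mixed signs.

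\section{The Hamiltonian}

Set all $\xi_i=1$, and assume $\beta(1)\neq0$. Then $t(1)=1$ and $t'(1)=2H+2p/(p^2-1)$, where
\[
H=D_0+bE_0+\sum_{i=1}^{n-1}\Big(D_i+\frac{p+1}{p-1}E_i\Big),\qquad b=\frac{1-\theta}{\beta(1)} .
\]
If $Q(1)\ne0$, the second term of (\ref{TQ}) does not affect the derivative at $x=1$. The eigenvalue of $H$ is then
\begin{equation}\label{energy}
\frac{\nu_n-N}2+\frac{1-\epsilon}2\,b+\sum_j\frac{p-1}{p+1-X_j}.
\end{equation}

For example, take $k=2$, $n=3$ and free ends, and consider the three dimensional standard module. The difference of its two half diagrams having a double arc is an eigenvector of $H$, with eigenvalue $1+p/(p-1)$. With $N=1$ and a single root, (\ref{BAE}) reads $(p-y)^3=\pm py(y-1)^3$. The upper sign has the solution $X(y)=3-1/p$, and (\ref{energy}) reproduces this eigenvalue.

Now let $p>1$ and $\delta_c>0$, and take free ends ($a=b=0$). The antiferromagnetic chain has Hamiltonian $-H$.

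\begin{pr}\label{pground}
Let $n$ be even. Let $\lambda_k(n)$ be the largest eigenvalue of $H$ on the span of the $k$--colour link patterns with no blobs or propagating lines. Then
\[
\lambda_k(n)=\lambda_1(n)+(k-1)n/2 .
\]
\end{pr}
\Pf For $a=0$, the $g_j$ and the $P_j$ with $j\ge1$ lie in the Fuss--Catalan algebra. Differentiating (\ref{rec}) at $x=1$ and summing gives
\[
H=\frac{p+1}{p-1}\sum_{i=1}^{n-1}P_i+g_n'(1).
\]
The TL algebra of the $P_i$ is semisimple. As in \S5.1, we can read off multiplicities from the two--site space, which is one dimensional with $P_1=1$. The TL module $V$ with no propagating lines occurs once, and the module with two does not occur. Hence $V$ is an irreducible isotypic component for $P_1,\dots,P_{n-2}$. So $g_n(x)$ acts on $V$ as a scalar $x^d$, and (\ref{Zcross}) gives $2d=\nu_n$. Thus $H$ restricted to $V$ is the one--colour Hamiltonian plus $(k-1)n/2$.

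In the link basis $H$ is nonnegative and irreducible, since the $E_i^{(m)}$ generate the algebra \cite{BJ,DF}. By the Perron--Frobenius theorem its largest eigenvalue is simple. The projector on $V$ commutes with $H$ and is continuous in $p$. So whether the top eigenvector lies in $V$ does not depend on $p>1$.

As $p\to\infty$, $H$ tends to the diagonal matrix counting the arcs that join neighbouring sites. Its largest entry is $kn/2$, attained by exactly one pattern. In particular $\lambda_1(n)\to n/2$, so the largest eigenvalue on $V$ tends to $kn/2$. For large $p$ it is therefore the largest eigenvalue of $H$. \Qed

The number $-\lambda_1(n)$ is, up to normalisation, the ground state energy of the $U_qsl_2$--invariant XXZ chain with $\Delta=(q+q^{-1})/2$. The known XXZ energy density \cite{YY} now gives
\[
\lim_{n\to\infty}\frac{\lambda_k(n)}n=\frac k2+2\sum_{j\ge1}\frac1{1+p^j}.
\]

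\end{document}
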